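\documentclass[11pt]{amsart}
\usepackage[margin=3.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Jj}{\underline{\mathcal{J}}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\half}{\frac{1}{2}}
\newcommand{\eps}{\varepsilon}
\newcommand{\se}{\mathfrak{s}_{\varepsilon}}

\title[An elementary LDP proof for integrated log-normals]{Large deviations for
integrated exponentials of Gaussian Volterra processes - an elementary proof}
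\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the small-time large deviation principle of
Jacquier, Oumgari, Pirjol and Zhu for the integrated exponential of a Gaussian
Volterra process. One lognormal moment reduces the problem to a standard
Gaussian vector, so that no estimate on sample paths is needed. The proof also
removes the monotonicity assumption on the kernel and the restriction
$H\leq\half$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

An option on realised variance with maturity~$T$, written on an asset with
instantaneous volatility $(\sigma_t)_{t\geq0}$, pays a function of the average
$\frac1T\int_0^T\sigma_t^2\,\D t$. In lognormal rough volatility models this
average is $Z_T/T$, where
\begin{equation}\label{eq:Z}
Z_T:=\int_0^T\exp\left\{\nu X_t+\varphi(t)\right\}\D t
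\qquad\text{and}\qquad
X_t:=\int_0^tK_\ell(t-u)\,\D W_u .
\end{equation}
Here $W$ is a standard Brownian motion, $\nu>0$, $\varphi:[0,\infty)\to\RR$ is
continuous, and the kernel~$K_\ell$ is regularly varying at the origin. At
short maturities, out-of-the-money prices are governed by the large deviation
principle (LDP) for $Z_T/T$, which is the main theorem of Jacquier, Oumgari,
Pirjol and Zhu~\cite[Theorem~2.5]{JOPZ}. Our aim is to prove this theorem by
simpler means.

Three lines of earlier work are relevant.

\subsubsection*{Small-time LDPs for realised variance}
When $X$ is a Brownian motion, the LDP belongs to the short-maturity theory of
Asian options of Pirjol and Zhu~\cite{PZ}. Lacombe, Muguruza and
Stone~\cite{LMS} obtained it for rough Bergomi by contraction from a pathwise
LDP. The proof in~\cite{JOPZ} for regularly varying kernels also goes through
path space. Monotonicity of the kernel gives uniform increment bounds for the
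rescaled process. Dudley's entropy bound and the Borell-TIS inequality then
show that this process is exponentially equivalent, in the supremum norm, to a
Riemann-Liouville process, to which Schilder's theorem for Gaussian measures on
Banach spaces applies.

\subsubsection*{LDPs for families of Gaussian processes}
The shortest alternative that we know how to assemble from the literature keeps
the increment bounds, deduces convergence in law in $\mathcal{C}([0,1])$ by
Kolmogorov's tightness criterion, and quotes Baldi's LDP for weakly convergent
Gaussian sequences~\cite[Theorem~1.1]{Baldi} (see also Chevet~\cite{Chevet}).
The work then lies in the quoted theorem, which is proved in~\cite{Baldi} from
a uniform Fernique estimate, a compactness theorem of de Acosta and an
infinite-dimensional G\"artner-Ellis theorem. Cellupica and
Pacchiarotti~\cite{CP} and Giorgio, Pacchiarotti and Pigato~\cite{GPP} give
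pathwise criteria designed for Volterra processes. The latter paper treats
slowly varying modulations, with a uniform increment bound as a hypothesis.

\subsubsection*{Finite-dimensional approximation}
Expanding white noise in an orthonormal basis is classical, and so is
transferring an LDP along an exponentially good
approximation~\cite[Section~4.2.2]{DZ}. We control the approximation error by a
moment whose order equals the speed, a device used for instance by Friz and
Victoir~\cite[Section~3]{FV}, who apply it to a supremum distance through
hypercontractivity. Our lower bound uses the standard shift inequality for
symmetric sets under a Gaussian measure, as in~\cite[Chapter~4]{Ledoux}, but
only in finite dimension, where we prove it. Finally, the rescaling, the
$L^2$ convergence of the rescaled kernels and the use of Jensen's inequality in
time to bound moments of~$Z_T$ all appear in~\cite{JOPZ}; we derive what we
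need of them afresh.

\medskip
This note contributes the following.
\begin{itemize}
\item We approximate the integral~$Z_T$ rather than the path of~$X$. The error
is again bounded by time integrals of lognormal variables, so Jensen's
inequality controls it one time~$t$ at a time (Lemma~\ref{lem:key}). No
supremum of a random process appears, and with it go the increment bounds, the
chaining and the concentration inequality.
\item We let the dimension of the approximation grow as the maturity shrinks.
A chi-square tail and a shift of a Gaussian density then give both bounds of
the LDP in a single limit. No large deviations theorem is quoted: beyond
textbook analysis and probability, the proof of Theorem~\ref{thm:LDP} uses only
Potter's bound for slowly varying functions, which~\cite{JOPZ} needs as well.
\item As a by-product, the theorem holds for all $H>0$ and for kernels that are
not monotone near the origin.
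\end{itemize}

Section~\ref{sec:setup} states the results and Section~\ref{sec:options}
records their consequence for variance options. The whole proof of the LDP is
in Appendices~\ref{sec:rescaling}-\ref{sec:proofLDP}.

\section{Setup and main results}\label{sec:setup}

\subsection{Setup}

\begin{assumption}\label{ass:main}
There are $H>0$ and a measurable, locally bounded function
$\ell:(0,\infty)\to(0,\infty)$ such that $K_\ell(t)=t^{H-\half}\ell(t)$ and
$\lim_{\eps\downarrow0}\ell(\eps u)/\ell(\eps)=1$ for every $u>0$.
\end{assumption}

This is implied by~\cite[Assumption~2.1]{JOPZ}, which asks in addition that
$H\leq\half$ and that~$K_\ell$ be non-increasing near zero. Potter's
bound~\cite[Theorem~1.5.6(i)]{BGT}, applied to $x\mapsto\ell(1/x)$, provides
$\eps_0>0$ such that
\begin{equation}\label{eq:Potter}
\frac{\ell(\eps u)}{\ell(\eps)}\leq 2u^{-H/2},
\qquad\text{for all }\eps\in(0,\eps_0]\text{ and }u\in(0,1].
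\end{equation}
Taking $\eps=\eps_0$ shows that $\ell(t)=\mathcal{O}(t^{-H/2})$ at the origin.
Hence $K_\ell$ is square integrable on bounded intervals, and
$$
\se:=\nu\eps^H\ell(\eps)\longrightarrow0\qquad\text{as }\eps\downarrow0.
$$
Since translations are continuous in $L^2(\RR)$, the process~$X$ is continuous
in mean square, and we fix a jointly measurable version of it (a continuous
one, if available). By Fubini's theorem the choice affects~$Z_\eps$ only on a
null set, and $\EE[Z_\eps]<\infty$, so that $Z_\eps\in(0,\infty)$ almost
surely.

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and
the norm of $L^2:=L^2([0,1])$. For $t\in[0,1]$ and $h\in L^2$, let
\begin{equation}\label{eq:F}
k_t(u):=(t-u)^{H-\half}\mathbf{1}_{\{u<t\}}
\qquad\text{and}\qquad
F(h):=\int_0^1\E^{\langle k_t,h\rangle}\,\D t .
\end{equation}
Then $\|k_t\|\leq(2H)^{-1/2}$, and $t\mapsto k_t$ is continuous from $[0,1]$
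to~$L^2$, again by continuity of translations.

A family $(Y_\eps)_{\eps>0}$ satisfies an LDP on $(0,\infty)$ with
speed~$\se^{-2}$ and good rate function $I:(0,\infty)\to[0,\infty]$ if
$\{I\leq a\}$ is compact for each $a\geq0$ and
$$
\limsup_{\eps\downarrow0}\se^2\log\PP(Y_\eps\in A)\leq-\inf_AI,
\qquad
\liminf_{\eps\downarrow0}\se^2\log\PP(Y_\eps\in O)\geq-\inf_OI,
$$
whenever $A$ is closed and $O$ is open in $(0,\infty)$. By convention,
$\inf\emptyset=+\infty$.

\subsection{Main large deviations results}

\begin{definition}\label{def:rate}
For $u\in\RR$, set
$\Jj(u):=\inf\left\{\half\|h\|^2: h\in L^2,\ \log F(h)=u\right\}$.
\end{definition}

This is the function of~\cite[Definition~2.4]{JOPZ}, where our~$h$ is
written~$\dot h$. The next statement therefore
contains~\cite[Theorem~2.5]{JOPZ}.

\begin{theorem}\label{thm:LDP}
Let Assumption~\ref{ass:main} hold. Then, as $\eps\downarrow0$, $Z_\eps/\eps$
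obeys an LDP on $(0,\infty)$, the speed being~$\se^{-2}$ and the good rate
function $z\mapsto\Jj(\log(z)-\varphi(0))$.
\end{theorem}

\begin{proof}
See Appendices~\ref{sec:rescaling}-\ref{sec:proofLDP}.
\end{proof}

\begin{remark}
The idea is as follows. Formally, $Z_\eps/(\eps\E^{\varphi(0)})$ is close
to~$F$ evaluated at~$\se$ times a white noise. White noise is not in~$L^2$, but
its first~$n$ coordinates form a genuine element of~$L^2$. Discarding the other
coordinates is harmless as soon as $n\uparrow\infty$, however slowly, while the
dimension is invisible at speed~$\se^{-2}$ as long as $n\se^2\to0$. We take
$n\approx1/\se$.
\end{remark}

The Laplace form~\cite[Proposition~2.6]{JOPZ} extends in the same way, also
without pathwise estimates.

\begin{proposition}\label{prop:laplace}
Let Assumption~\ref{ass:main} hold. For every $u\in\RR$,
$$
\lim_{\eps\downarrow0}\se^2\log
\EE\left[\left(\frac{Z_\eps}{\eps\E^{\varphi(0)}}\right)^{u/\se^2}\right]
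=\sup_{x\in\RR}\left\{ux-\Jj(x)\right\}\in[0,\infty).
$$
\end{proposition}

\begin{proof}
See Appendix~\ref{sec:consequences}.
\end{proof}

\section{Short-maturity variance options}\label{sec:options}

Write $\sigma_0^2:=\E^{\varphi(0)}$ for the spot variance. The out-of-the-money
asymptotics of~\cite[Corollary~3.4]{JOPZ} remain valid under the weaker
assumption.

\begin{corollary}\label{cor:OTM}
Let Assumption~\ref{ass:main} hold. For every strike $K>\sigma_0^2$,
$$
\lim_{\eps\downarrow0}\se^2\log
\EE\left[\left(\frac{Z_\eps}{\eps}-K\right)_+\right]
=-\Jj\left(\log\frac{K}{\sigma_0^2}\right).
$$
For $K\in(0,\sigma_0^2)$, the same formula holds with the Put payoff
$(K-Z_\eps/\eps)_+$.
\end{corollary}

\begin{proof}
See Appendix~\ref{sec:consequences}.
\end{proof}

\section{Conclusion}

The small-time LDP for integrated lognormal variance rests on two facts about
the kernel: its rescalings converge in~$L^2$, and the limit $t\mapsto k_t$ is
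continuous in~$L^2$. Regularity of the sample paths plays no part. It does
matter for the LDP in the supremum norm~\cite[Theorem~B.4]{JOPZ}, an
intermediate result that we neither use nor reprove.

\appendix

\section{Large deviations proofs}

\subsection{Rescaling and a moment estimate}\label{sec:rescaling}

For $f\in L^2$, let $W^\eps(f)$ be the Wiener integral of~$f$ against the
Brownian motion $(\eps^{-1/2}W_{\eps u})_{u\in[0,1]}$; it is centred Gaussian
with variance~$\|f\|^2$. Set
$$
k^\eps_t(u):=(t-u)^{H-\half}\frac{\ell(\eps(t-u))}{\ell(\eps)}\mathbf{1}_{\{u<t\}}
\qquad\text{and}\qquad
\varphi_\eps(t):=\varphi(\eps t)-\varphi(0).
$$
Rescaling time in both integrals in~\eqref{eq:Z} gives
\begin{equation}\label{eq:Y}
Y_\eps:=\frac{Z_\eps}{\eps\E^{\varphi(0)}}
=\int_0^1\E^{\nu X_{\eps t}+\varphi_\eps(t)}\,\D t
\qquad\text{and}\qquad
\nu X_{\eps t}=\se W^\eps(k_t^\eps),
\end{equation}
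the second identity holding almost surely for each fixed~$t$.

Fix any orthonormal basis $(e_i)_{i\geq1}$ of~$L^2$ and let~$E_n$ be the span
of $e_1,\ldots,e_n$. Put $n_\eps:=\lceil1/\se\rceil$, so that
$n_\eps\to\infty$ and $n_\eps\se^2\to0$, and let~$\Pi_\eps$ be the orthogonal
projection onto~$E_{n_\eps}$. We shall compare~$Y_\eps$ with~$F(\zeta_\eps)$,
where
$$
\zeta_\eps:=\se\sum_{i=1}^{n_\eps}W^\eps(e_i)\,e_i .
$$
Note that $\zeta_\eps/\se$ is a standard Gaussian vector in~$E_{n_\eps}$, and
that $\langle f,\zeta_\eps\rangle=\se W^\eps(\Pi_\eps f)$ by linearity. The
error is measured by the deterministic positive number
$$
\rho_\eps:=\se+\sup_{t\in[0,1]}|\varphi_\eps(t)|
+\sup_{t\in[0,1]}\|k^\eps_t-\Pi_\eps k_t\| .
$$

\begin{lemma}\label{lem:rho}
$\lim_{\eps\downarrow0}\rho_\eps=0$.
\end{lemma}

\begin{proof}
Only the last term needs an argument. First,
$$
\sup_{t\in[0,1]}\|k_t^\eps-k_t\|^2
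=\int_0^1u^{2H-1}\left(\frac{\ell(\eps u)}{\ell(\eps)}-1\right)^2\D u
\longrightarrow0,
$$
because the integrand tends to zero pointwise and is at most $4u^{H-1}$
by~\eqref{eq:Potter}. Second, the continuous functions
$t\mapsto\operatorname{dist}(k_t,E_n)$ decrease to zero as $n\uparrow\infty$,
so $\sup_t\|k_t-\Pi_\eps k_t\|\to0$ by Dini's theorem.
\end{proof}

The next lemma replaces all the pathwise estimates. Let $c:=1+(2H)^{-1/2}$.

\begin{lemma}\label{lem:key}
For every $\delta>0$,
$\displaystyle\lim_{\eps\downarrow0}
\se^2\log\PP\left(|Y_\eps-F(\zeta_\eps)|\geq\delta\right)=-\infty$.
\end{lemma}

\begin{proof}
Take $\eps$ so small that $\rho:=\rho_\eps\leq1$; then $p:=\se^{-2}\geq1$. The
function $x\mapsto\E^x-1$ is convex and vanishes at zero, so for all
$x\in\RR$,
\begin{equation}\label{eq:convex}
|\E^x-1|\leq\E^{|x|}-1\leq\rho\left(\E^{|x|/\rho}-1\right)
\leq\rho\left(\E^{x/\rho}+\E^{-x/\rho}\right).
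\end{equation}
Let $V_t:=\langle k_t,\zeta_\eps\rangle$,
$D_t:=\nu X_{\eps t}+\varphi_\eps(t)-V_t$ and $G_t^\pm:=V_t\pm D_t/\rho$.
By~\eqref{eq:Y} and~\eqref{eq:convex},
\begin{equation}\label{eq:error}
|Y_\eps-F(\zeta_\eps)|\leq\int_0^1\E^{V_t}\left|\E^{D_t}-1\right|\D t
\leq2\rho\int_0^1\frac{\E^{G_t^+}+\E^{G_t^-}}{2}\,\D t .
\end{equation}
For each fixed~$t$,
$$
G^\pm_t=\se W^\eps\left(\Pi_\eps k_t\pm\frac{k_t^\eps-\Pi_\eps k_t}{\rho}\right)
\pm\frac{\varphi_\eps(t)}{\rho}
$$
is Gaussian. By the definition of~$\rho$, its mean is at most~$1$ and its
variance is at most $c^2\se^2=c^2/p$, so that
$\EE[\E^{pG_t^\pm}]\leq\E^{p(1+c^2/2)}$. Raising~\eqref{eq:error} to the
power~$p$ and using Jensen's inequality and Tonelli's theorem, we obtain
$$
\EE\left[|Y_\eps-F(\zeta_\eps)|^p\right]
\leq(2\rho)^p\int_0^1\frac{\EE[\E^{pG_t^+}]+\EE[\E^{pG_t^-}]}{2}\,\D t
\leq\left(2\rho\,\E^{1+c^2/2}\right)^p .
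$$
Markov's inequality now gives
$$
\se^2\log\PP\left(|Y_\eps-F(\zeta_\eps)|\geq\delta\right)
\leq\log\left(\frac{2\rho_\eps\E^{1+c^2/2}}{\delta}\right),
$$
which tends to $-\infty$ by Lemma~\ref{lem:rho}.
\end{proof}

\subsection{Large deviations for the Gaussian vector}

\begin{lemma}\label{lem:vector}
For all $a,r>0$ and $h\in L^2$,
\begin{enumerate}[(i)]
\item $\limsup_{\eps\downarrow0}\se^2\log
\PP\left(\half\|\zeta_\eps\|^2>a\right)\leq-a$;
\item $\liminf_{\eps\downarrow0}\se^2\log
\PP\left(\|\zeta_\eps-h\|<2r\right)\geq-\half\|h\|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The variable $\|\zeta_\eps\|^2/\se^2$ is chi-square with $n_\eps$ degrees
of freedom. For $\theta\in(0,1)$, Markov's inequality therefore gives
$$
\PP\left(\tfrac12\|\zeta_\eps\|^2>a\right)
\leq\E^{-\theta a/\se^2}\,\EE\left[\E^{\theta\|\zeta_\eps\|^2/(2\se^2)}\right]
=\E^{-\theta a/\se^2}(1-\theta)^{-n_\eps/2}.
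$$
Since $n_\eps\se^2\to0$, the upper limit is at most $-\theta a$, and we let
$\theta\uparrow1$.

(ii) Let $g:=\Pi_\eps h$, so that $\|g\|\leq\|h\|$ and, for small~$\eps$,
$\|g-h\|<r$. The density~$\gamma$ of~$\zeta_\eps$ on~$E_{n_\eps}$ is
proportional to $\E^{-\|x\|^2/(2\se^2)}$, hence
$$
\frac{\gamma(g+x)+\gamma(g-x)}{2}
=\E^{-\|g\|^2/(2\se^2)}\cosh\left(\frac{\langle g,x\rangle}{\se^2}\right)\gamma(x)
\geq\E^{-\|h\|^2/(2\se^2)}\gamma(x).
$$
Integrating over the symmetric set $\{x\in E_{n_\eps}:\|x\|<r\}$ yields
$$
\PP(\|\zeta_\eps-h\|<2r)\geq\PP(\|\zeta_\eps-g\|<r)
\geq\E^{-\|h\|^2/(2\se^2)}\,\PP(\|\zeta_\eps\|<r).
$$
The last probability tends to one, because
$\EE[\|\zeta_\eps\|^2]=n_\eps\se^2\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:LDP}}\label{sec:proofLDP}

As $Z_\eps/\eps=\E^{\varphi(0)}Y_\eps$, the claim is the LDP for~$(Y_\eps)$ on
$(0,\infty)$ with good rate function
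$$
I(y):=\Jj(\log y)=\inf\left\{\tfrac12\|h\|^2:F(h)=y\right\}.
$$

\emph{Level sets.} If a bounded sequence $(h_m)$ converges weakly to~$h$
in~$L^2$, then $F(h_m)\to F(h)$ by dominated convergence in~\eqref{eq:F}. In
particular, $F$ is continuous. Since closed balls of~$L^2$ are weakly
sequentially compact, it also follows that
$L_a:=\{F(h):\half\|h\|^2\leq a\}$ is a compact subset of $(0,\infty)$ for each
$a\geq0$. So is $\{I\leq a\}=\bigcap_{b>a}L_b$.

\emph{Upper bound.} Let $A$ be closed in $(0,\infty)$. We may assume that~$A$
is not empty and that $\inf_AI>0$. For $0<a<\inf_AI$, the compact set~$L_a$ is
disjoint from~$A$, hence at some distance $\delta>0$ from it. Thus
$$
\PP(Y_\eps\in A)\leq\PP\left(\tfrac12\|\zeta_\eps\|^2>a\right)
+\PP\left(|Y_\eps-F(\zeta_\eps)|\geq\delta\right).
$$
Lemmas~\ref{lem:key} and~\ref{lem:vector}(i) give
$\limsup_{\eps\downarrow0}\se^2\log\PP(Y_\eps\in A)\leq-a$, and we let
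$a\uparrow\inf_AI$.

\emph{Lower bound.} Let $O$ be open and let $h\in L^2$ satisfy $F(h)\in O$.
Choose $\delta>0$ with $(F(h)-2\delta,F(h)+2\delta)\subset O$, and then $r>0$
such that $|F(f)-F(h)|<\delta$ whenever $\|f-h\|<2r$. Then
$$
\PP(Y_\eps\in O)\geq\PP\left(\|\zeta_\eps-h\|<2r\right)
-\PP\left(|Y_\eps-F(\zeta_\eps)|\geq\delta\right).
$$
By Lemmas~\ref{lem:key} and~\ref{lem:vector}(ii), the last term is eventually
at most half of the one before it, and
$\liminf_{\eps\downarrow0}\se^2\log\PP(Y_\eps\in O)\geq-\half\|h\|^2$. The
supremum of the right-hand side over all such~$h$ is $-\inf_OI$.
\qed

\subsection{Proofs of Proposition~\ref{prop:laplace} and
Corollary~\ref{cor:OTM}}\label{sec:consequences}

Both deductions follow the pattern of~\cite{JOPZ}, and one bound supplies the
integrability for both. For real $q\notin(0,1)$ the map $y\mapsto y^q$ is
convex on $(0,\infty)$. If $\rho_\eps\leq1$, then $\|k_t^\eps\|\leq c$ and
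$|\varphi_\eps(t)|\leq1$, so Jensen's inequality in~\eqref{eq:Y} gives
\begin{equation}\label{eq:moments}
\EE[Y_\eps^q]\leq\int_0^1\EE\left[\E^{q\se W^\eps(k_t^\eps)+q\varphi_\eps(t)}\right]\D t
\leq\exp\left\{|q|+\tfrac12q^2c^2\se^2\right\}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:laplace}]
Given the LDP for $(Y_\eps)$, Varadhan's lemma~\cite[Theorem~4.3.1]{DZ} states
that $\se^2\log\EE[\E^{\psi(Y_\eps)/\se^2}]\to\sup(\psi-I)$ for every
continuous $\psi:(0,\infty)\to\RR$ such that
$\limsup_{\eps\downarrow0}\se^2\log\EE[\E^{2\psi(Y_\eps)/\se^2}]<\infty$. For
$\psi(y)=u\log y$, this condition follows from~\eqref{eq:moments} with
$q=2u/\se^2$. The limit is finite by~\eqref{eq:moments} with $q=u/\se^2$, and
non-negative since $I(1)=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:OTM}]
Let $\kappa:=K/\sigma_0^2>1$. If $F(h)\geq\kappa$, then $F(\theta h)=\kappa$
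for some $\theta\in(0,1]$, because $F(0)=1$. If $F(h)=\kappa$, then
$F(h+\eta)>\kappa$ for every constant $\eta>0$. These two remarks give
$I(\kappa)\leq\inf_{[\kappa,\infty)}I\leq\inf_{(\kappa,\infty)}I\leq I(\kappa)$.
For $\delta>0$ and $q>1$, the Markov and H\"older inequalities yield
$$
\delta\,\PP(Y_\eps>\kappa+\delta)\leq\EE[(Y_\eps-\kappa)_+]
\leq\EE[Y_\eps^q]^{1/q}\,\PP(Y_\eps\geq\kappa)^{1-1/q}.
$$
The Call statement follows from Theorem~\ref{thm:LDP} and~\eqref{eq:moments}
on letting $\eps\downarrow0$, and then $\delta\downarrow0$ and
$q\uparrow\infty$. For $\kappa<1$, the same remarks with $\eta<0$ give
$I(\kappa)=\inf_{(0,\kappa]}I=\inf_{(0,\kappa)}I$, and we conclude from
$\delta\,\PP(Y_\eps<\kappa-\delta)\leq\EE[(\kappa-Y_\eps)_+]\leq\PP(Y_\eps\leq\kappa)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Baldi}
{\sc P.~Baldi}, {\em Tightness and exponential tightness of Gaussian
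probabilities}, ESAIM Probab. Stat., 24 (2020), pp.~113--126.

\bibitem{BGT}
{\sc N.~H. Bingham, C.~M. Goldie, and J.~L. Teugels}, {\em Regular Variation},
Cambridge University Press, 1987.

\bibitem{CP}
{\sc M.~Cellupica and B.~Pacchiarotti}, {\em Pathwise asymptotics for Volterra
type stochastic volatility models}, J. Theoret. Probab., 34 (2021);
arXiv:1902.05896.

\bibitem{Chevet}
{\sc S.~Chevet}, {\em Gaussian measures and large deviations}, in Probability
in Banach Spaces IV, Lecture Notes in Math. 990, Springer, 1983.

\bibitem{DZ}
{\sc A.~Dembo and O.~Zeitouni}, {\em Large Deviations Techniques and
Applications}, 2nd ed., Springer, 1998.

\bibitem{FV}
{\sc P.~Friz and N.~Victoir}, {\em Large deviation principle for enhanced
Gaussian processes}, Ann. Inst. H. Poincar\'e Probab. Statist., 43 (2007),
pp.~775--785.

\bibitem{GPP}
{\sc G.~Giorgio, B.~Pacchiarotti, and P.~Pigato}, {\em Short-time asymptotics
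for non self-similar stochastic volatility models}, Appl. Math. Finance, 30
(2023); arXiv:2204.10103.

\bibitem{JOPZ}
{\sc A.~Jacquier, M.~Oumgari, D.~Pirjol, and L.~Zhu}, {\em Large deviations for
integrated exponentials of Gaussian Volterra processes - application to
variance options}, arXiv:2611.34567, 2026.

\bibitem{LMS}
{\sc C.~Lacombe, A.~Muguruza, and H.~Stone}, {\em Asymptotics for volatility
derivatives in multi-factor rough volatility models}, Math. Financ. Econ., 15
(2021); arXiv:1903.02833.

\bibitem{Ledoux}
{\sc M.~Ledoux}, {\em Isoperimetry and Gaussian analysis}, in Lectures on
Probability Theory and Statistics (Saint-Flour, 1994), Lecture Notes in Math.
1648, Springer, 1996, pp.~165--294.

\bibitem{PZ}
{\sc D.~Pirjol and L.~Zhu}, {\em Short maturity Asian options in local
volatility models}, SIAM J. Financial Math., 7 (2016), pp.~947--992.

\end{thebibliography}

\end{document}
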